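\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\C}{\mathrm{C}}
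\newcommand{\M}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Point-primitive biplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B15; 20B25}
\keywords{Biplane; primitive permutation group; cartesian decomposition}

\begin{abstract}
We prove that exactly four nontrivial biplanes admit a point-primitive automorphism group of even order. They have $7$, $11$, $16$ and $56$ points. Any other point-primitive biplane comes from a difference set in an elementary abelian group of odd order. This strengthens a theorem of Alavi, Daneshkhah and Praeger on groups preserving a cartesian decomposition, and solves their problem on groups of twisted wreath type. We also show that the automorphism group of a biplane with parameters $(121,16,2)$ has order dividing $2^4\cdot3^2\cdot5\cdot7$.
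\end{abstract}
\maketitle

\section{Introduction}

A \emph{biplane} $\Dmc=(\Pmc,\Bmc)$ with parameters $(v,k,2)$ has $v$ points and $v$ blocks of size $k$, with any two points on exactly two blocks. Then any two blocks share exactly two points, and $v=1+\binom k2$. We assume throughout that $k\geq4$. The biplanes with $k\leq 11$ have been classified \cite{KO}. Table~\ref{tbl:ex} lists four of them with point-primitive automorphism groups (see \cite[Section 3]{ADP}).

\begin{table}[ht]
\caption{Point-primitive biplanes with a group of even order}\label{tbl:ex}
\begin{tabular}{llll}
\hline
Line & $v$ & $k$ & $\Aut(\Dmc)$\\ \hline
1 & $7$ & $4$ & $\PSL_2(7)$\\
2 & $11$ & $5$ & $\PSL_2(11)$\\
3 & $16$ & $6$ & $2^4{:}\Sy_6$\\
4 & $56$ & $11$ & $\PSL_3(4){:}2^2$\\ \hline
\end{tabular}
\end{table}

Kantor \cite[Theorem B]{Kantor} proved that a point-primitive group of a finite projective plane either contains $\PSL_3(q)$, the plane being Desarguesian, or is a regular or Frobenius group of prime degree. For biplanes, O'Reilly Regueiro classified the flag-transitive examples apart from those with one-dimensional affine groups, in a series of papers beginning with \cite{Reg1} and ending with \cite{Reg2}. Alavi, Daneshkhah and Praeger sought an analogue of Kantor's theorem without flag-transitivity. They showed that a point-primitive group which preserves a cartesian decomposition has affine or twisted wreath type \cite[Theorem 1.2]{ADP}, and posed the problem of excluding the second type \cite[Problem 1.3]{ADP}. Our main result covers all point-primitive groups.

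\begin{theorem}\label{thm:main}
Let $G$ be a point-primitive automorphism group of a biplane $\Dmc$. Then one of the following holds:
\begin{enumerate}[\rm (a)]
\item $\Dmc$ is one of the four biplanes in {\rm Table~\ref{tbl:ex}};
\item $G$ has odd order and affine type, $v=p^d$ for an odd prime $p$ with $\gcd(d,15)=1$, and $\Dmc$ is the development of a difference set in $\C_p^{\,d}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cart}
If $G$ also preserves a cartesian decomposition with $m\geq2$ partitions, then $G$ has affine type. Moreover, either $\Dmc$ is the biplane in line $3$ of {\rm Table~\ref{tbl:ex}}, or $|G|$ is odd and $\gcd(m,30)=1$.
\end{corollary}

Case (b) of Theorem~\ref{thm:main} occurs for $v=7$, $11$ and $37$. In this case our result is weaker than Kantor's in one respect: we have not proved that $v$ is prime.

\begin{problem}\label{prob}
Show that $d=1$ in Theorem~\ref{thm:main}(b).
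\end{problem}

A solution would remove the last alternative in Corollary~\ref{cor:cart}. That alternative requires $x^2+7=8c^m$ with $c>1$ odd and $m\geq7$, and we know of no such solution.

The other main result of \cite{ADP} concerns the smallest open parameter sets. It states in particular that $|\Aut(\Dmc)|$ divides $2^7\cdot3^2\cdot5\cdot7\cdot11\cdot13$ when $k=16$. Crnkovi\'c, Dumi\v ci\'c Danilovi\'c and Rukavina \cite{CDR} removed the factors $11$ and $13$, the former by computer. We lower the bound further.

\begin{theorem}\label{thm:121}
If $\Dmc$ is a biplane with parameters $(121,16,2)$, then every involution of $\Aut(\Dmc)$ fixes exactly $9$ points, and $|\Aut(\Dmc)|$ divides $2^4\cdot3^2\cdot5\cdot7$.
\end{theorem}

Theorem~\ref{thm:main} depends on the classification of the finite simple groups. Our starting point is that $v$ is coprime to $15$; restrictions on the primes dividing $v$ play a similar part for projective planes in \cite{Kantor,Gill}. We then compare fixed point numbers with conjugacy class sizes, as in \cite{CNP,ADP}. Lemmas~\ref{lem:parity} and~\ref{lem:orbits} are versions of arguments of Lander \cite{Lander} and Hughes \cite{Hughes}, respectively.

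Section~\ref{sec:defn} fixes notation, and Section~\ref{sec:fix} collects the facts we need on parameters and fixed points. Theorem~\ref{thm:121} is proved in Section~\ref{sec:121}. Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to almost simple groups, which are treated in Section~\ref{sec:as}.

\section{Definitions and notation}\label{sec:defn}

For a point $\alpha$, we write $[\alpha]$ for the set of $k$ blocks on $\alpha$. For an automorphism or a group of automorphisms $x$, we write $f(x)$ for the number of fixed points, and put
\[
\rho(x)=f(x)^2/v.
\]
An automorphism fixes equally many points and blocks \cite[Theorem 3.1]{Lander}. An element of a group is \emph{real} if it is conjugate to its inverse, and $i(X)$ is the number of involutions in a group $X$. We write $m_p$ for the $p$-part of an integer $m$.

A \emph{cartesian decomposition} of $\Pmc$ is a set of partitions, each with at least two parts, such that any choice of one part from each partition has exactly one point in its intersection. The types of primitive groups are as in \cite[Table 2]{ADP}. Notation for simple groups and for the types of their subgroups follows \cite{Atlas,KL,LSS}. The symbols $\eps,\eta$ denote signs, $\PSL_n^-$ means $\PSU_n$, and $T_j$ denotes a torus of rank $j$.

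\section{Parameters and fixed points of biplanes}\label{sec:fix}

\begin{lemma}\label{lem:primes}
An integer $1+\binom s2$ is not divisible by $49$, nor by any prime congruent to $3$, $5$ or $6$ modulo $7$. In particular, $v$ is coprime to $3$, $5$, $13$, $17$, $19$ and $41$. Also, $v$ is not a triangular number.
\end{lemma}
\begin{proof}
We have $8\left(1+\binom s2\right)=(2s-1)^2+7$. The right side is not divisible by $49$, and $-7$ is a square modulo each of its prime divisors. Now apply quadratic reciprocity. Finally, $\binom k2<v<\binom{k+1}2$.
\end{proof}

\begin{lemma}\label{lem:even}
Suppose that $v$ is even. Then $k-2$ is a square, and
\begin{enumerate}[\rm (a)]
\item $v_p^2<v$ for every odd prime $p$;
\item $4v_2^2<v$, unless $v\in\{16,\ 56,\ 2^5\cdot11,\ 2^6\cdot11,\ 2^{13}\cdot53\cdot79,\ 2^{14}\cdot2003\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Bruck--Ryser--Chowla theorem, $k=u^2+2$ for an integer $u\geq2$. Then $v=2ab$, where $a=1+\binom{u+1}2$ and $b=1+\binom u2$. Since $a-b=u$ and $a+b=u^2+2$, we have $\gcd(a,b)\leq2$. Thus $v_p\leq a$ for odd $p$. As $a<2b$ for $u\geq3$, and $v=16$ for $u=2$, part (a) follows.

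By Nagell's theorem \cite{Nagell}, $x^2+7$ is a power of $2$ only for $|x|\in\{1,3,5,11,181\}$. So $a$ or $b$ is a power of $2$ only for $u\in\{2,3,5,6,90,91\}$, and these give the listed values. Otherwise the odd parts of $a$ and $b$ are at least $7$, by Lemma~\ref{lem:primes}, so $v_2\leq4a/7$. For $u\geq7$ we have $b>3a/4$, and (b) follows. For $u=4$ we have $v=154$, which satisfies (b).
\end{proof}

Each point other than $\alpha$ lies on a unique pair of blocks from $[\alpha]$, and each pair arises once. So a group fixing $\alpha$ acts on the other points as it does on the $2$-subsets of $[\alpha]$. If $x$ fixes $\alpha$ and exactly $s$ blocks of $[\alpha]$, it follows that
\begin{align}
f(x)&=1+\tbinom s2 &&\text{if $x$ is an element or a group of odd order,}\label{eq:odd}\\
2f(x)&=k+1+(s-1)^2 &&\text{if $x$ is an involution.}\label{eq:inv}
\end{align}
These formulas go back to Aschbacher \cite{Asch}.

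\begin{lemma}\label{lem:rho}
Suppose that $v>16$, and let $1\neq x\in\Aut(\Dmc)$.
\begin{enumerate}[\rm (a)]
\item We have $\rho(x)<4$, and $\rho(x)<1$ if $x$ has odd order.
\item If $v>10^4$, then these bounds improve to $2.37$ and $0.6$, respectively.
\item If $x$ is an involution with a fixed point, then $\rho(x)>1/2$, and $s\leq2+\sqrt{k-2}$ in \eqref{eq:inv}.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u=\sqrt{k-2}$, so that $2v=k^2-u^2$. By \cite[Corollary 4.8]{ADP}, $f(x)\leq k+u$, and $f(x)\leq(k+u)/2$ if $x$ has odd order. The first bound gives $\rho(x)\leq2(k+u)/(k-u)$, and the second gives a quarter of this. The expression $2(k+u)/(k-u)$ decreases with $k$. It equals $4$ at $k=6$ and is less than $2.37$ at $k=142$, the first value with $v>10^4$. Part (c) follows from \eqref{eq:inv} and $f(x)\leq k+u$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $E=\{1,x_1,x_2,x_3\}$ be a Klein four-group fixing $\alpha$, and let $x_j$ fix $s_j$ blocks of $[\alpha]$. Then
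\begin{enumerate}[\rm (a)]
\item $2f(E)\geq s_1+s_2+s_3-2$;
\item if $x_1$ and $x_2$ have the same fixed points, then $v\leq154$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $E$ fixes $s_0$ blocks of $[\alpha]$, then $f(E)=1+\binom{s_0}2+\sum_j(s_j-s_0)/2$, which gives (a). In (b), each $2$-cycle of $x_1$ on $[\alpha]$ is invariant under $x_2$. So each block of $[\alpha]$ is fixed by some $x_j$. Hence $k\leq3(2+\sqrt{k-2})$ by Lemma~\ref{lem:rho}(c), and so $k\leq18$.
\end{proof}

\begin{lemma}\label{lem:parity}
Suppose that $v$ is odd. Then some prime $\ell$ divides $k-2$ to an odd power. For each such $\ell$ there is an integral combination $\varphi$ of Brauer characters of $\mathbb F_\ell\Aut(\Dmc)$-modules such that
\[
f(x)-1=\varphi(x)+\overline{\varphi(x)}\qquad\text{for all $x$ of order prime to $\ell$.}
\]
Consequently, every real element of prime power order in $\Aut(\Dmc)$ fixes a point.
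\end{lemma}
\begin{proof}
As $v$ is odd, $k-2\equiv2$ or $3\pmod4$, so $k-2$ is not a square. Let $(k-2)_\ell=\ell^{2j+1}$. Since $2v\equiv4\pmod{k-2}$ and $v$ is odd, $\ell$ does not divide $v$. Hence the lattices $L\subset\mathbb Z_\ell^{\Pmc}$ and $L'\subset\mathbb Z_\ell^{\Bmc}$ of vectors with coordinate sum zero are self-dual. The incidence matrix gives an equivariant map $L'\to L$ which multiplies inner products by $k-2$. Let $M$ be $\ell^{-j}$ times its image. Then the dual lattice is $M^*=\ell^{-1}M$.

For invariant lattices $X,Y$ of full rank in $\mathbb Q_\ell L$, choose another such lattice $Z\subseteq X\cap Y$, and let $[X:Y]$ be the Brauer character of $X/Z$ minus that of $Y/Z$. This does not depend on $Z$, and its complex conjugate is $[Y^*:X^*]$. Put $\varphi=[L:M]$. Then $\overline\varphi=[\ell^{-1}M:L]=[M:\ell L]$, and so $\varphi+\overline\varphi=[L:\ell L]=f-1$.

Finally, let $x$ be real of order a power of a prime $r$, with $f(x)=0$. Then $r$ divides $v$, so $r\neq\ell$. Hence $-1=2\varphi(x)$, which is impossible as $\varphi(x)$ is an algebraic integer.
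\end{proof}

\section{Biplanes with parameters $(121,16,2)$}\label{sec:121}

In this section $\Dmc$ has parameters $(121,16,2)$.

\begin{lemma}\label{lem:orbits}
If a $2$-subgroup $K$ of $\Aut(\Dmc)$ has $m+1$ orbits on points, then $4$ divides $m$.
\end{lemma}
\begin{proof}
The orbit lengths of $K$ are squares in $\mathbb Q_7$, and so is $v$. Hence the $K$-fixed vectors of coordinate sum zero in $\mathbb Q_7^{\Pmc}$ form a quadratic space with an orthonormal basis of size $m$. The same holds for blocks. The incidence matrix is a similarity between these spaces with multiplier $14$, so $I_m$ and $14I_m$ are congruent over $\mathbb Q_7$. Comparing discriminants shows that $m$ is even. As $(14,14)_7=-1$, comparing Hasse invariants shows that $\binom m2$ is even.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:121}]
Let $x$ be an involution. It fixes a point, and in \eqref{eq:inv} we have $s\in\{0,2,4\}$ by Lemma~\ref{lem:rho}(c). So $f(x)$ is $9$ or $13$. As $\langle x\rangle$ has $(121+f(x))/2$ orbits, Lemma~\ref{lem:orbits} gives $f(x)=9$ and $s\leq2$.

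Let $K$ be a $2$-subgroup. It fixes a point $\alpha$ and acts faithfully on $[\alpha]$, so its exponent divides $16$. If $g\in K$ has order at least $4$, then the involution in $\langle g\rangle$ fixes a multiple of $4$ blocks of $[\alpha]$, and hence none. So $\langle g\rangle$ is semiregular on $[\alpha]$, and $f(g)=1$. Counting orbits, Lemma~\ref{lem:orbits} gives
\[
(120+8\,i(K))/|K|\equiv0\pmod4 .
\]
Thus $K$ is not $\C_4\times\C_2$, $\C_2^3$ or the semidihedral group of order $32$.

Suppose that $|K|=32$. Then $K$ has no noncyclic abelian subgroup of order $8$, and hence no noncyclic abelian normal subgroup. By \cite[Theorem 5.4.10]{Gor}, $K$ is dihedral or quaternion. Let $\chi$ be a faithful irreducible character of $K$. It is real of degree $2$ and vanishes on the noncentral involutions, so $\langle f-1,\chi\rangle=(240-16)/32=7$. However, Lemma~\ref{lem:parity} with $\ell=7$ gives $\langle f-1,\chi\rangle=2\langle\varphi,\chi\rangle$. This contradiction shows that $|\Aut(\Dmc)|_2\leq2^4$.

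By \cite[Theorem 1.1]{ADP} and \cite{CDR}, the odd part of $|\Aut(\Dmc)|$ divides $3^2\cdot5\cdot7$.
\end{proof}

The primes $11$ and $13$ can also be removed without a computer. An element $x$ of either order has $f(x)\in\{0,4\}$, by \cite[Lemma 6.6]{ADP}. Take $\ell=2$ in Lemma~\ref{lem:parity}. Since $2$ is a primitive root modulo $11$ and $13$, the value $\varphi(x)=\varphi(x^2)=\dots=\varphi(x^{-1})$ is real. So $f(x)$ is odd, a contradiction.

\section{Reduction to almost simple groups}\label{sec:red}

\begin{proposition}\label{prop:red}
Let $G\leq\Aut(\Dmc)$ be point-primitive. Then $G$ is almost simple or affine. In the affine case, either $v=16$ or $|G|$ is odd.
\end{proposition}
\begin{proof}
Every nonabelian simple group $T$ has order divisible by $3$ or $5$. For the types HS, HC, SD, CD and TW, the degree $v$ is a power of $|T|$, contrary to Lemma~\ref{lem:primes}.

For type PA, the socle $T^m$ acts coordinatewise on $\Gamma^m$, with $m\geq2$ and $c=|\Gamma|\geq5$. As $c$ is coprime to $15$, some $x\in T$ of order $3$ or $5$ fixes an element of $\Gamma$. Then $(x,1,\dots,1)$ fixes at least $c^{m-1}\geq\sqrt v$ points, contrary to Lemma~\ref{lem:rho}(a).

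Let $G$ be affine, with $v=p^d$. If $p=2$, then $v=16$ by Lemma~\ref{lem:even}(b). If $p$ is odd, then any involution of $G$ inverts a nontrivial translation. This translation is a real element of order $p$ without fixed points, contrary to Lemma~\ref{lem:parity}.
\end{proof}

\section{Almost simple groups}\label{sec:as}

We show that the following hypothesis, assumed throughout Subsections 6.1--6.4, leads to a contradiction.

\begin{hypothesis}\label{hypo}
The group $G\leq\Aut(\Dmc)$ is point-primitive and almost simple with socle $T$, and $v\notin\{7,11,16,56\}$. Let $\alpha\in\Pmc$ and $H=T_\alpha$.
\end{hypothesis}

By Lemma~\ref{lem:primes}, $H$ contains a Sylow $3$-subgroup and a Sylow $5$-subgroup of $T$. For $x\in T$ we have
\begin{equation}\label{eq:class}
\rho(x)=v\,\frac{|x^T\cap H|^2}{|x^T|^2}=\frac{|x^T\cap H|^2}{|H|}\cdot\frac{|T|}{|x^T|^2}.
\end{equation}
Groups isomorphic to alternating groups are treated as such. We regard $\PSL_3(2)$, $\PSU_4(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(7)$, $\PSp_4(3)$, $\PSU_3(3)$ and $\PSL_2(8)$.

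\subsection{Alternating and sporadic socles}

\begin{lemma}\label{lem:alt}
The group $T$ is not alternating or sporadic, and is not ${}^2F_4(2)'$ or $\Omega_8^\pm(2)$.
\end{lemma}
\begin{proof}
Let $T=\A_n$. As $v$ is coprime to $15$, we have $n\geq7$ and $H$ contains a $3$-cycle $x$. By Jordan's theorem, $H$ is the stabiliser of a subset or of a uniform partition. We use the bound $\rho(x)<1$.

For subsets of size $m\leq n/2$, we have $f(x)/v=(\binom m3+\binom{n-m}3)/\binom n3\geq1/7$, so $v<49$. If $m\geq2$, then $v\in\{21,28,35,36,45\}$, contrary to Lemma~\ref{lem:primes}. If $m=1$, then $\rho(x)=(n-3)^2/n>1$.

For $b$ parts of size $a$, we have $a\geq3$, $v=n!/(a!^b\,b!)$ and $f(x)/v=\binom{a-1}2/\binom{n-1}2$. This leaves only $(a,b)=(4,2)$ and $(3,3)$, where $5$ divides $v$.

For the remaining groups, the lists of maximal subgroups (see \cite{Atlas,Wilson}) show that the primitive degrees with no prime divisor congruent to $3$, $5$ or $6$ modulo $7$ are
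\[
11,\ 22,\ 23,\ 77,\ 176,\ 253,\ 506,\ 616,\ 1288,\ 1771,\ 2024,\ 47104.
\]
(In the Monster, no proper subgroup has order divisible by $41\cdot47\cdot59$.) Only $11$, $22$ and $1771$ have the form $1+\binom k2$. The first is excluded by hypothesis, and the second by Lemma~\ref{lem:even}. If $v=1771$, then $T$ is $\M_{23}$ or $\M_{24}$, and $\M_{23}$ acts as on the $3$-subsets of $23$ letters. An involution of $\M_{23}$ has cycle type $1^72^8$, so it fixes $\binom73+7\cdot8=91$ points. This contradicts Lemma~\ref{lem:rho}(a), as $91^2>4\cdot1771$.
\end{proof}

From now on $T$ is of Lie type over $\mathbb F_q$, in characteristic $p$, and is not covered by Lemma~\ref{lem:alt}. Let $d$ be the index of $T$ in its group of inner-diagonal automorphisms.

\subsection{Parabolic stabilisers}

\begin{proposition}\label{prop:par}
The prime $p$ divides $v$. Hence $p\in\{2,7\}$ or $p\geq11$.
\end{proposition}
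\begin{proof}
Suppose not. Then $H$ contains a Sylow $p$-subgroup $U$ of $T$, and by the Borel--Tits theorem and the maximality of $G_\alpha$, the subgroup $H$ is parabolic.

\emph{Case 1: $p$ is odd.} Let $P\geq U$ be a parabolic subgroup. The fixed points of $O_p(P)$ are exactly the points of $\alpha^P$. Indeed, any other $P$-orbit contains a point given by a minimal double coset representative $w\neq1$ in the Weyl group, and this point is moved by a simple root subgroup contained in $O_p(P)$. By \eqref{eq:odd}, $|P:P\cap H|=1+\binom s2$ for some $s$.

Take $P$ to be a minimal parabolic subgroup not contained in $H$. Then $\binom s2$ is a nontrivial power of $p$, so it equals $3$. Thus $P$ has Levi type $\PSL_2(3)$, and $T$ has Lie rank at least $2$. Now adjoin a neighbouring node. The resulting parabolic subgroup has Levi type $\PSL_3(3)$, $\PSp_4(3)$, $G_2(3)$, ${}^3D_4(3)$ or $\PSU_4(3)$. The length of its orbit containing $\alpha$ is divisible by $5$ or $13$, or equals $112$. None of these numbers has the form $1+\binom s2$.

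\emph{Case 2: $p=2$ and $q\geq4$.} Every parabolic index is divisible by $5$ in $\Sz(q)$ and by $3$ in ${}^2F_4(q)$, so $T$ is neither of these groups. Let $Z\leq Z(U)$ be the highest long root subgroup, let $Z^-$ be its opposite, and put $Y=\langle Z,Z^-\rangle\cong\SL_2(q)$.

As $v$ is odd, $U$ fixes a block $B$. By the Bruhat decomposition, each $U$-orbit in $B$ contains an image $\gamma$ of $\alpha$ under the Weyl group. Only the identity fixes a block pointwise, and $Z$ is normal in $U$, so $Z$ moves one such point $\gamma\in B$. The stabiliser of $\gamma$ contains a Cartan subgroup and one of $Z$, $Z^-$. Hence $|\gamma^Y|=q+1$ and $|\gamma^Z|=q$. Since $\gamma^Z\subseteq B$, we get $|B\cap B^g|\geq q-1\geq3$ for all $g\in Y$. So $B$ is fixed by $\langle U,Y\rangle=T$. This is absurd, as $T$ is transitive on points.

\emph{Case 3: $q=2$.} Every parabolic index is divisible by $13$ in ${}^3D_4(2)$, $F_4(2)$ and $E_6^\eps(2)$, by $19$ in $E_7(2)$, and by $41$ in $E_8(2)$. So $T$ is classical.

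If $T$ is unitary or symplectic, or if $T$ is orthogonal and $m\geq2$, then the number of totally singular $m$-spaces is divisible by $3$. So if $T$ is not linear, then $T=\Omega^\eps_{2r}(2)$ acts on singular $1$-spaces, with $r\geq5$ and $v=(2^r-\eps)(2^{r-1}+\eps)\geq495$. A long root element $z$ fixes at least $4(2^{r-2}-\eps)(2^{r-3}+\eps)>v/5$ points, so $\rho(z)>4$.

Finally let $T=\SL_n(2)$, with $n\geq5$, and let $j\in\{n-1,n\}$ be even. The subgroup $\SL_2(2^{j/2})$ of $\SL_j(2)$ contains a real element of prime power order which is irreducible on $\mathbb F_2^{\,j}$. Its order is a Zsigmondy prime, or $9$ if $j=6$. By Lemma~\ref{lem:parity}, this element fixes a point. Hence $n$ is odd and $T$ acts on $1$-spaces or on hyperplanes. A transvection then has $\rho=(2^{n-1}-1)^2/(2^n-1)>4$.
\end{proof}

Let $\Lambda(X)$ be the number of long root elements of $T$ lying in a subgroup $X$. Averaging \eqref{eq:class}, we find a long root element $z$ with
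\begin{equation}\label{eq:root}
\rho(z)\geq v\,\Lambda(H)^2/\Lambda(T)^2 .
\end{equation}
Unless $T$ is symplectic, $\PSL_2(q)$ or of Suzuki--Ree type, each long root element lies in a subgroup of type $\SL_3^\pm(q)$, and is real there. For such $T$, Lemma~\ref{lem:parity} shows that
\begin{equation}\label{eq:noroot}
\text{if $\Lambda(H)=0$, then $v$ is even.}
\end{equation}

\subsection{Groups of small rank}

The lists of maximal subgroups used here are in \cite[Chapter 8]{BHR}.

\begin{lemma}\label{lem:l2}
The group $T$ is not $\PSL_2(q)$ or $\Sz(q)$.
\end{lemma}
\begin{proof}
These groups have a single class of involutions. If $|H|$ is even, then \eqref{eq:class} and Lemma~\ref{lem:rho}(c) give
\begin{equation}\label{eq:low}
\frac{i(H)^2}{|H|}\cdot\frac{|T|}{i(T)^2}>\frac12 .
\end{equation}
For $\Sz(q)$, the group $H$ is $\mathrm D_{2(q-1)}$, $(q\pm\sqrt{2q}+1){:}4$ or $\Sz(q_0)$. The first factor in \eqref{eq:low} is at most $(q-1)/2$ and the second is less than $1/(q-1)$, a contradiction.

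Let $T=\PSL_2(q)$. If $H$ is the normaliser of a torus, then $v=q(q\pm1)/2$ is triangular. The second factor in \eqref{eq:low} is $q/(q^2-1)$ for even $q$, and is at most $2(q+1)/(q(q-1))$ for odd $q$. For a subfield subgroup over $\mathbb F_{q_0}$, the first factor is $(q_0^2-1)/q_0$ or at most $q_0^3/(q_0^2-1)$, respectively. As $q\geq q_0^2$, and $q_0\geq7$ in the odd case, \eqref{eq:low} fails. Otherwise $q$ is odd and $H$ is $\A_4$, $\Sy_4$ or $\A_5$, so the first factor is at most $15/4$. Then $q\in\{7,11\}$ and $v\in\{7,14,11,55\}$, all of which are excluded.
\end{proof}

\begin{lemma}\label{lem:orth}
If $T=\PSL_n^\eps(q)$, with $n\geq3$ and $q\geq11$ odd, then $H$ is not of type $\Or_n(q)$.
\end{lemma}
\begin{proof}
Here $v>0.98\,q^{(n-1)(n+2)/2}/d>10^4$. Let $x$ be the image of $\mathrm{diag}(-1,-1,1,\dots,1)$. An orthogonal $n$-space has at least $q^{2n-4}$ nondegenerate $2$-spaces, and each gives a conjugate of $x$ in $H$. In $\SL_n^\eps(q)$ the matrix has $|\GL_n^\eps(q)|/(|\GL_2^\eps(q)||\GL_{n-2}^\eps(q)|)$ conjugates. This number is less than $1.11q^{4n-8}$, and less than $q^{4n-8}$ if $\eps=-$. (For $n=4$, both counts are halved in $T$.) So
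\[
\rho(x)>c\,q^{(n^2-7n+14)/2}/d,
\]
where $c=0.79$ if $\eps=+$ and $c=0.98$ if $\eps=-$. As $d=\gcd(n,q-\eps)$, this exceeds $2.37$, contrary to Lemma~\ref{lem:rho}(b).
\end{proof}

\begin{lemma}\label{lem:l3}
The group $T$ is not $\PSL_3^\eps(q)$.
\end{lemma}
\begin{proof}
The subgroup $H$ has type $\GL_2^\eps(q)$ or $\Or_3(q)$, or is a torus normaliser or a subfield subgroup of type $\SL_3^\eta(q_0)$, or is $3^2{:}\mathrm Q_8$, $3^2{:}\mathrm Q_8.3$, $\PSL_2(7)$ or $\A_6$. In each case $p^2$ divides $v$, so $p\neq7$. Type $\Or_3(q)$ is excluded by Lemma~\ref{lem:orth}, and $3^2{:}\mathrm Q_8.3$ has index divisible by $3$. We count $\PSL_3(2)$ and $\PSU_3(2)$ as $\PSL_2(7)$ and $3^2{:}\mathrm Q_8$, so that $q_0\geq4$.

\emph{Type $\GL_2^\eps(q)$ or $\SL_3^\eta(q_0)$.} Let $p=2$. If $H$ contains a transvection $z$, then it contains $1+a(z-1)$ for all $a$ in a fixed subfield of order at least $4$. So two distinct commuting involutions have the same fixed points. As $v\geq208$, this contradicts Lemma~\ref{lem:four}(b).

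Let $p$ be odd, so that $v>10^4$. For type $\GL_2^\eps(q)$, \eqref{eq:root} gives $\rho(z)\geq q^2/(q^2+\eps q+1)>0.9$. For a subfield subgroup, $v=|\SL_3^\eps(q)|/|\SL_3^\eta(q_0)|$, since $3\nmid v$. Then \eqref{eq:root} gives $\rho(z)\geq\mu^\eps(q)/\mu^\eta(q_0)>0.8$, where
\[
\mu^\eps(q)=\frac{q^3}{(q^2+\eps q+1)(q+\eps)} .
\]
Both bounds contradict Lemma~\ref{lem:rho}(b).

\emph{Torus normalisers.} Here $v=q^3(q+\eps)(q^2+\eps q+1)/6$ or $q^3(q-\eps)(q^2-1)/3$. If $p$ is odd, then $v$ is even by \eqref{eq:noroot}, and $v<v_p^2$. If $p=2$, then $v<4v_2^2$, and $v$ is not an exception in Lemma~\ref{lem:even}(b). Both cases contradict Lemma~\ref{lem:even}.

\emph{$H=3^2{:}\mathrm Q_8$ or $\PSL_2(7)$.} The group $T$ has a single class of involutions. For an involution $x$ we have $\rho(x)=\kappa\,i(H)^2/(d|H|)$, where $\kappa=\mu^\eps(q)$ for even $q$, and
\[
\kappa=\frac{(q^2-1)(q-\eps)}{q(q^2+\eps q+1)}\quad\text{for odd $q$.}
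\]
For $3^2{:}\mathrm Q_8$ we have $d=3$ and $\kappa<4/3$, so $\rho(x)=3\kappa/8<1/2$. For $\PSL_2(7)$ we need $|T|_3=3$ and $5\nmid|T|$, so $d=1$ and $q\geq23$. Then $\kappa>0.91$ and $\rho(x)=21\kappa/8>2.37$. Both cases contradict Lemma~\ref{lem:rho}.

\emph{$H=\A_6$.} If $p=2$, then $T=\PSL_3(4)$ and $v=56$, which is excluded by hypothesis. So $q\geq11$ is odd, $d=3$ and $v=q^3(q^2-1)(q^3-\eps)/1080$. This gives $k+1<q^4/23$. An involution $x\in H$ has $f(x)=|C_T(x)|/8=q(q^2-1)(q-\eps)/24$. By \eqref{eq:inv},
\[
(s-1)^2=2f(x)-k-1>(0.075-1/23)\,q^4>0.031\,q^4,
\]
and $s$ is the same for all involutions of $H$. The four-groups $E$ of $T$ are all conjugate, $|N_T(E)|=2(q-\eps)^2$, and $H$ contains $30$ of them. So $f(E)=(q-\eps)^2/6$. Lemma~\ref{lem:four}(a) now gives $(s-1)^2<(q+1)^4/81<0.018\,q^4$, a contradiction.
\end{proof}

\subsection{The remaining groups of Lie type}

We first list the candidates for $H$. For classical $T$, let $V$ be the natural module and $n=\dim V$. We may assume that $n\geq4$, and that $n\geq7$ if $T$ is orthogonal.

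\begin{proposition}\label{prop:list}
We have $p\neq7$, and up to automorphisms of $T$ one of the following holds.
\begin{enumerate}[\rm (a)]
\item $T$ is classical and $H$ is the stabiliser of a decomposition $V=V_1\oplus\dots\oplus V_t$, orthogonal if $V$ carries a form, where $t=2$ or all summands are isometric. The largest summand $V_1$ has dimension $m\geq2$. If $T$ is orthogonal, then either $m\geq5$, or $t\geq3$ and $V_1$ has type $\Or_4^+$.
\item $H$ has type $(q-\eta)^r.W$, where $W$ is the Weyl group of the untwisted type of $T$. This type is $A_r$, $D_r$ or $E_r$, or else $p=2$ and it is $C_2$ or $F_4$.
\item $H$ is a subfield subgroup over $\mathbb F_{q_0}$, with $q_0<q$, possibly twisted differently from $T$.
\item $T$ and $H$ are as in {\rm Table~\ref{tbl:root}}.
\item $T=\PSp_{2r}(q)$ with $q$ odd and $H$ has type $\GL_r^\eta(q).2$, or $T=\PSL_{2r}^\eps(q)$ and $H$ has type $\GL_r(q^2).2$.
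\item $T=\PSL_n^\eps(q)$ with $q$ odd and $H$ has type $\Or_n(q)$.
\item $(T,H)=(\Sp_{2r}(q),\Or_{2r}^\eta(q))$ with $q$ even, or $(G_2(q),\SL_3^\eta(q).2)$.
\item $q=p$, and $(T,H)$ is $(\PSU_6(2),\PSU_4(3).2)$, or $q$ is odd and one of the following holds:
\begin{enumerate}[\rm (i)]
\item $T=\PSL_4^\eps(q)$ and $H=\A_7$, $\PSU_4(2)$, $2^4.\A_6$ or $2^4.\Sy_6$;
\item $(T,H)=(\PSp_4(q),\A_6)$, $(\PSp_4(q),\Sy_6)$ or $(G_2(q),G_2(2))$;
\item $T=\PSL_6^\eps(q)$ and $H=\PSU_4(3)$ or $\PSU_4(3).2$;
\item $(T,H)=(\Omega_7(q),\Sp_6(2))$ or $(\POm_8^+(q),\Omega_8^+(2))$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\small
\caption{Subgroups in Proposition~\ref{prop:list}(d)}\label{tbl:root}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llll}
\hline
$T$ & Type of $H$ & $v$ & Bound for $\Lambda(T)/\Lambda(H)$\\ \hline
$\PSL_{2r}^\eps$ & $\Sp_{2r}$ & $\frac{q^{r(r-1)}}{\gcd(r,q-\eps)}\prod_{j=1}^{r-1}(q^{2j+1}-\eps)$ & $\frac{q^{2r-1}-\eps}{q-\eps}$\\
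$\Omega_{2r}^\eps$, $p=2$ & $\Sp_{2r-2}$ & $q^{r-1}(q^r-\eps)$ & $\frac{q^r-\eps}{q^{r-2}-\eps}$\\
$\POm_{2r}^\pm$, $r\geq5$ & $\GL_r^\eta$ & $\frac{q^{r(r-1)/2}}{\gcd(r,2)}\prod_{j=1}^{r-1}(q^j+\eta^j)$ & $\frac{(q^{r-1}+\eta^{r-1})(q^{r-2}+\eta^r)}{q+\eta}$\\
$\POm_8^+$ & $A_2^\eta T_2$ & $\frac12q^9(q+\eta)^2(q^2+1)^2(q^3+\eta)$ & $\frac{(q^2+1)^2(q^3+\eta)}{q+\eta}$\\
${}^3D_4$ & $A_2^\eta T_2$ & $\frac{q^9(q^3+\eta)(q^8+q^4+1)}{2(q^2+\eta q+1)}$ & $\frac{q^8+q^4+1}{q^2+\eta q+1}$\\
$F_4$ & $D_4$ & $>q^{21}$ & $q^8$\\
$F_4$ & $A_2^\eta\tilde A_2^\eta$ & $>q^{34}$ & $q^{14}$\\
$E_6^\eps$ & $F_4$ & $>q^{24}$ & $q^8$\\
$E_6^\eps$ & $D_4T_2$ & $>q^{43}$ & $q^{14}$\\
$E_6^\eps$ & $(A_2^\eps)^3$, $A_2(q^2)A_2^{-\eps}$ & $>q^{50}$ & $q^{20}$\\
$E_7$ & $E_6^\eta T_1$ & $>q^{51}$ & $q^{14}$\\
$E_8$ & $A_2^\eta E_6^\eta$, $(A_2^\eta)^4$ & $>q^{159}$ & $q^{56}$\\ \hline
\end{tabular}
\end{table}

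\begin{proof}
By Proposition~\ref{prop:par}, $H$ is not parabolic and $p\neq3,5$. Put $3^a=(q^2-1)_3$.

\emph{Classical groups.} We use Aschbacher's theorem in the form given in \cite{KL}, and the tables of \cite[Chapter 8]{BHR} for $n\leq12$. These tables include the extra subgroups arising from graph automorphisms of $\Sp_4(2^f)$ and $\POm_8^+(q)$.

Since $3\nmid v$, the subgroup $H$ contains an element $y$ of order $3$ with eigenvalues $\omega,\omega^{-1},1,\dots,1$ on $V$. No subgroup in class $\mathcal C_4$ or $\mathcal C_7$ contains such an element. In class $\mathcal C_6$, the squared Brauer character value $(n-3)^2$ must be a power of the prime dividing $n$, so $n=4$. In class $\mathcal C_3$, the $2$-space $[V,y]$ is a subspace over the extension field, which leaves only type $\GL_{n/2}(q^2)$ in linear groups and type $\GL_{n/2}^-(q)$ in symplectic and orthogonal groups.

If $T$ is orthogonal, then $|T|_3\geq3^{aj}(j!)_3$, where $j=\lceil n/2\rceil-1$. This excludes types $\Or_1\wr\Sy_t$, $\Or_3\wr\Sy_t$ and $\Or_4^-\wr\Sy_t$. If $n\leq8$ and $H$ preserves a decomposition into two summands of dimension at most $4$, then $v$ is divisible by $q^4+q^2+1$, and hence by $3$. All other subgroups in classes $\mathcal C_1$, $\mathcal C_2$, $\mathcal C_5$ and $\mathcal C_8$ appear in (a)--(g).

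Suppose that $H$ is in class $\mathcal S$ and $n>12$. As $y$ has an eigenspace of codimension $2$, the theorem of Guralnick and Saxl \cite[Theorem 7.1]{GS} shows that $H$ has alternating socle and $V$ is its fully deleted permutation module. Then $T$ is symplectic or orthogonal, and $|H|_3\leq((n+2)!)_3\leq3^{j+1}<|T|_3$, a contradiction. For $n\leq12$, the remaining subgroups in the tables of \cite{BHR} with $p\neq3,5$ and index prime to $3$ are covered by (b), (d) and (h), apart from $\A_7<\PSp_4(7)$, where $49$ divides $v$.

\emph{Exceptional groups.} The maximal subgroups are listed in \cite[Chapter 8]{BHR} for $G_2(q)$ and ${}^3D_4(q)$, in \cite{Malle} (corrected in \cite{Craven}) for ${}^2F_4(q)$, and in \cite{Craven} for $F_4(q)$ and $E_6^\eps(q)$. We compare their orders with
\[
|G_2(q)|_3=|{}^2F_4(q)|_3=3^{2a+1},\qquad|{}^3D_4(q)|_3=3^{2a+2},\qquad|F_4(q)|_3=3^{4a+2},
\]
and with $|E_6^\eps(q)|_3$, which is $3^{6a+3}$ if $q\equiv\eps\pmod3$ and $3^{4a+2}$ otherwise. The subgroups of index prime to $3$ which do not appear in the statement are among the following:
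\begin{itemize}
\item $\mathrm J_2<G_2(4)$, with $13\mid v$, and $\mathrm{Fi}_{22}<{}^2E_6(2)$, with $17\mid v$;
\item the exotic $3$-local subgroups, $\PSL_4(3).2<F_4(2)$ and $\Omega_7(3)<{}^2E_6(2)$, all with $5\mid v$;
\item the subgroups of types $A_2^-$ and $(q+1)^2$ in ${}^2F_4(q)$, also with $5\mid v$.
\end{itemize}

For $E_7(q)$ and $E_8(q)$, the $3$-parts are $3^{7a+4}$ and $3^{8a+5}$, and the $3$-rank is at least $7$. By \cite[Theorem 8]{LS03}, $H$ is a subfield subgroup, or a reductive or local subgroup from an explicit list (those of maximal rank are in \cite{LSS}), or Borovik's subgroup, or another almost simple group. The explicit lists leave only (b) and (d). In the almost simple case there are two possibilities. If the socle has Lie type in characteristic $p$, then its untwisted rank is at most $4$, so $H$ has $3$-rank at most $6$. Otherwise the socle is in the finite list of \cite{LS99}, and $3^{11}$ does not divide $|H|$. Neither can occur.

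Finally, $p^2$ divides $v$ in each of (a)--(h), so $p\neq7$ by Lemma~\ref{lem:primes}.
\end{proof}

We need the numbers of long root elements. For the isometry groups these are
\begin{gather*}
\Lambda(\GL_n^\eps)=\frac{(q^n-\eps^n)(q^{n-1}-\eps^{n-1})}{q-\eps},\qquad\Lambda(\Sp_n)=q^n-1,\\
\Lambda(\Or_{2r+1})=\frac{(q^{2r}-1)(q^{2r-2}-1)}{q^2-1},\qquad
\Lambda(\Or_{2r}^\eta)=\frac{(q^r-\eta)(q^{2r-2}-1)(q^{r-2}+\eta)}{q^2-1}.
\end{gather*}
In general, $\Lambda(X)=\beta(X)q^h$ with $1/2<\beta(X)<2$, and $\beta(X)<1$ for unitary groups. Here $h=2n-2$ for linear and unitary groups, $h=n$ for symplectic groups, and $h=2n-6$ for orthogonal groups. For $G_2$, ${}^3D_4$, ${}^2F_4$, $F_4$, $E_6^\eps$, $E_7$, $E_8$ we have $h=6,10,11,16,22,34,58$. These estimates give the bounds in the lower part of Table~\ref{tbl:root}.

Let $\hat X$ be the simply connected group, so that $q^D/2<|\hat X|<q^D$, where $D$ is the dimension ($D=26$ for ${}^2F_4$). Put $\gamma=D-2h$ and $\mu(X)=|\hat X|/\Lambda(X)^2$. Then
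\begin{equation}\label{eq:mu}
q^\gamma/8<\mu(X)<4q^\gamma,\qquad\text{and}\qquad\mu(X)>q^\gamma/2\ \text{ if $q\geq4$ or $X$ is unitary.}
\end{equation}
We have $\gamma=2,2,3,4,5$ for types $C_2$, $G_2$, $A_3$, ${}^2F_4$, $B_3$, and $\gamma\geq8$ for all other types under consideration.

\begin{lemma}\label{lem:ad}
Cases {\rm(a)--(d)} of Proposition~\ref{prop:list} do not occur.
\end{lemma}
\begin{proof}
(a) Let $t'=t$ if $H$ permutes the summands transitively, and $t'=1$ otherwise. Write $I(X)$ for the isometry group of a space $X$. Then
\[
v=\frac{|I(V)|}{t'!\,\prod_j|I(V_j)|},\qquad\Lambda(H)\geq t'\Lambda(I(V_1)).
\]
Let $X'$ be a space of the same type as $X$ and of dimension $2$ less, or $4$ less in the orthogonal case. The order formulas give $|I(X)|/\Lambda(I(X))^2=c\,|I(X')|/\beta(I(X))$, where $c$ does not depend on $\dim X$ or on the sign of an orthogonal form. So \eqref{eq:root} becomes
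\[
\rho(z)\geq t'v'\,\frac{\beta(I(V_1))}{\beta(I(V))},\qquad\text{where}\quad
v'=\frac{|I(V')|}{(t'-1)!\,|I(V_1')|\prod_{j>1}|I(V_j)|}.
\]
Thus $\rho(z)>4$ if $t'v'\geq16$, or if $T$ is unitary and $t'v'\geq8$.

The integer $v'$ counts decompositions of $V'$, and these inequalities hold unless $n=4$ and $t=m=2$. Indeed, the smallest values of $v'$ are as follows. For $\PSL_n^\eps(q)$ they are $q(q+\eps)$, with $n=4$ and $q\geq4$, and $q^2(q^2+\eps q+1)$, with $n=5$. For symplectic groups they are $q^2(q^2+1)$, and half of this with $t'=3$. For orthogonal groups, $v'\geq55$, because $p\geq11$ if $q$ is odd and $T\neq\Omega_8^\pm(2)$.

Let $n=4$ and $t=m=2$. If $T=\PSp_4(q)$, then $v=q^2(q^2+1)/2$ is triangular. So $T=\PSL_4^\eps(q)$ with $q\geq4$. For odd $p$, the bound above gives $\rho(z)>1$, contrary to Lemma~\ref{lem:rho}(a). For $p=2$, a transvection in $H$ fixes both summands, so its whole root subgroup lies in $H$. This contradicts Lemma~\ref{lem:four}(b).

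(b) Here $v=|\hat T|/((q-\eta)^r|W|)$. Let $p\geq11$. An element of order $p$ in $H$ can exist only if $T$ is classical, and it then permutes $p$ summands of $V$ cyclically. So $\Lambda(H)=0$, and $v$ is even by \eqref{eq:noroot}. Since $|W|\geq2^r$ and $|W|_p\leq11^{r/10}$, we have
\[
v/v_p^2<(1-1/q)^{-r}\,|W|_p^2/|W|<(1.1/1.2)^r<1,
\]
contrary to Lemma~\ref{lem:even}(a).

Let $p=2$, and let $N$ be the number of positive long roots. For each of them, $H$ contains a dihedral group with $q-\eta$ long root elements. So
\[
\rho(z)\geq\frac{\mu(T)N^2}{(q-\eta)^{r-2}|W|}.
\]
By \eqref{eq:mu}, this exceeds $4$. The smallest lower bounds obtained are $4$ (strictly) for $\Sp_4(4)$, $9.6$ for $\PSU_4(4)$ and $11.8$ for $\PSU_5(2)$.

(c) Let $H_0$ be the group of Lie type over $\mathbb F_{q_0}$. Then $v\geq|\hat T|/(d|\hat H_0|)$, so \eqref{eq:root} and \eqref{eq:mu} give $\rho(z)>(q/q_0)^\gamma/(8d)$. This is at least $4$ if $p\geq11$ or $\gamma\geq8$. Otherwise $p=2$ and $d=1$, and the bound is at least $4$ unless $(q_0,q)$ is $(2,4)$, $(2,8)$ or $(4,16)$ and $T$ is $\Sp_4(q)$, $G_2(q)$ or $\PSL_4(4)$. In these cases $v$ is divisible by $5$, $3$ or $17$, respectively.

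(d) In each line of Table~\ref{tbl:root}, $v$ exceeds four times the square of the last entry, so $\rho(z)>4$. The only exception is $T=\PSL_4(4)$ in the first line, where $v=1008$ is divisible by $3$.
\end{proof}

\begin{lemma}\label{lem:eh}
Cases {\rm(e)--(h)} of Proposition~\ref{prop:list} do not occur.
\end{lemma}
\begin{proof}
(e) Here $r\geq2$, and
\[
v=\tfrac12q^{r(r+1)/2}\prod_{j=1}^r(q^j+\eta^j)\qquad\text{or}\qquad v=\tfrac12q^{r^2}\prod_{j=1}^r(q^{2j-1}-\eps).
\]
So $v$ is even, and $v<v_p^2$ if $p$ is odd. If $q=2^f$, then $v/v_2^2=2\prod_j(1-\eps q^{1-2j})<4$ and $v_2=2^{r^2f-1}$. As $r^2f\notin\{6,7,14,15\}$, both cases contradict Lemma~\ref{lem:even}.

Case (f) is excluded by Lemma~\ref{lem:orth}. In case (g), $v$ is $q^r(q^r+\eta)/2$ or $q^3(q^3+\eta)/2$, and is triangular.

(h) For $\PSU_6(2)$ we have $v=1408$, which is not of the form $1+\binom k2$. So $q\geq11$, and we apply \eqref{eq:class} and Lemma~\ref{lem:rho}.

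(i) Since $25\nmid|H|$, we have $q\equiv\pm2\pmod5$, so $q\geq23$. As $H$ contains a four-group, it contains an involution $x$ which is not a homology. Then $|x^T|\geq q^4(q-1)(q^3-1)/2$, and so $\rho(x)<4.4\,i(H)^2/(qd|H|)$. For the four groups in turn, $i(H)\leq105$, $315$, $195$, $375$ and $d\geq2,2,4,4$. Hence $\rho(x)<1/2$, unless $H=2^4.\Sy_6$ and $q=23$. In that case $T=\PSU_4(23)$, and $3$ divides $v$.

(ii) In $\PSp_4(q)\cong\Omega_5(q)$, the subgroup $H$ contains an involution $x$ with a $2$-dimensional $(-1)$-eigenspace. Then $|x^T|\geq q^3(q^2+1)(q-1)/2$ and $i(H)^2/|H|<8$, so $\rho(x)<16/(q-1)^2<1/2$. In $G_2(q)$, an involution $x$ has $|x^T|>q^8$, and $i(H)^2/|H|=315^2/12096<9$. So $\rho(x)<9/q^2<1/2$.

(iii) The $2835$ involutions $x$ of $\PSU_4(3)$ have eigenspaces of dimensions $2$ and $4$ on $V$. So $|x^T|<1.11q^{16}$. As $|T|>0.99q^{35}/6$ and $|H|\leq6531840$, we get $\rho(x)>q^3/7>4$.

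(iv) The group $\Sp_6(2)$ has $63$ involutions $x$ with a $6$-dimensional $(-1)$-eigenspace, and $|x^T|\leq q^3(q^3+1)/2$. This gives $\rho(x)>q^9/200>4$. The group $\Omega_8^+(2)$ contains $2240$ conjugates of the element $y$ used in Proposition~\ref{prop:list}, two for each $A_2$-subsystem of the root system $E_8$. As $|y^T|<1.11q^{12}$, we get $\rho(y)>q^4/200>1$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:cart}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Suppose first that $v\in\{7,11,16,56\}$. The biplanes with these parameters are all known, and exactly one for each $v$ is point-primitive (see \cite{KO} and \cite[Section 3]{ADP}). So (a) holds.

Otherwise $G$ is not almost simple, since we have shown that Hypothesis~\ref{hypo} cannot hold. By Proposition~\ref{prop:red}, $G$ is affine of odd order, with $v=p^d$. Its translation group is regular on points, so $\Dmc$ is the development of a difference set in $\C_p^{\,d}$ \cite[Theorem 4.2]{Lander}.

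If $v=c^3$, then $(2k-1)^2+7=(2c)^3$. If $v=c^5$, then $(4k-2)^2+28=(2c)^5$. Bugeaud, Mignotte and Siksek \cite{BMS} showed that the integer solutions of $x^2+7=y^3$ have $y\in\{2,32\}$, and those of $x^2+28=y^5$ have $y=2$. As $c>1$ is odd, it follows that $\gcd(d,15)=1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:cart}]
The common refinement of a $G$-orbit of partitions is $G$-invariant. So, by primitivity, $G$ permutes the $m$ partitions transitively. Thus $m$ divides $|G|$ and $v$ is an $m$th power. In Theorem~\ref{thm:main}(a) this forces $v=16$, and $G$ is affine, being a primitive subgroup of $2^4{:}\Sy_6$ by Proposition~\ref{prop:red} and the fact that the minimal normal subgroup $2^4$ meets $G$ nontrivially (the group $\Sy_6$ has no primitive subgroup of degree $16$). In Theorem~\ref{thm:main}(b), the integer $m$ is odd and divides $d$, so $\gcd(m,30)=1$.
\end{proof}

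\end{document}
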